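\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{obs}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{conj}{Conjecture}

\newcommand{\Proof}{\noindent\textbf{Proof. }}
\newcommand{\smallqed}{{\tiny ($\Box$)}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1}}

\title{Domination number of twin-free cubic bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostochka's conjecture states that every cubic bipartite graph on $n$ vertices has domination number at most $n/3$. It was recently proved for graphs without $4$-cycles. We prove it for all cubic bipartite graphs in which no two vertices have the same neighborhood. In particular, the conjecture holds for all planar graphs and for all cyclically $4$-edge-connected graphs. The main step is a sharp weighted bound for subcubic bipartite graphs without $K_{2,3}$.
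\end{abstract}

\section{Introduction}
This paper concerns the conjecture that $\gamma(G)\le n/3$ holds for every cubic bipartite graph $G$ of order $n$. Cheng, Shen, and Zhang~\cite{CSZ} settled the case in which $G$ has no $4$-cycle. We allow $4$-cycles and assume only that $G$ has no twins. The bound is sharp in this class. The class contains all cubic bipartite planar graphs, to which the earlier result never applies, since each of them has a $4$-cycle. We do not prove the conjecture in full: the case of graphs with twins remains open.

\paragraph{Standard definitions.}
Graphs are finite and simple. We write $N[S]$ for the set consisting of $S$ and all neighbors of its vertices, and say that $S$ \emph{dominates} the vertices of $N[S]$. The \emph{domination number} $\gamma(G)$ is the least size of a set that dominates $V(G)$. A graph is \emph{cubic} if all degrees equal $3$, and \emph{subcubic} if no degree exceeds $3$. Two vertices are \emph{twins} if they have the same neighbors. Thus a cubic graph is twin-free exactly when it has no subgraph $K_{2,3}$. The two partite sets of a bipartite graph are called its \emph{classes}. The \emph{sides} of a bridge in a connected graph are the two components left after its deletion.

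\paragraph{Upper bounds for graphs of small minimum degrees.}
Reed~\cite{Reed} proved $\gamma(G)\le 3n/8$ for minimum degree $3$, and Sohn and Xudong~\cite{SX} obtained $4n/11$ for minimum degree $4$. Bujt\'as~\cite{Buj} showed that minimum degree $5$ already guarantees $\gamma(G)\le n/3$. For cubic graphs, some further hypothesis is needed to reach this ratio. Kostochka and Stodolsky~\cite{KS05} constructed connected cubic graphs whose ratio $\gamma/n$ stays above $1/3$ by a constant, and Kelmans~\cite{Kel} found $2$-connected ones with ratio $1/3+1/60$. Kostochka and Stocker~\cite{KSt} proved the upper bound $5n/14$ for connected cubic graphs of order $n>8$.

\paragraph{The one-third conjectures for cubic graphs.}
Two hypotheses have been proposed. The first is large girth. L\"owenstein and Rautenbach~\cite{LR} proved $\gamma(G)\le n/3$ for cubic graphs of girth at least $83$, and Verstra\"ete conjectured that girth $6$ is enough. The second is bipartiteness. Kostochka asked in 2009 whether it suffices (see~\cite{DH,KS09}), and Henning~\cite{Hen} stated this as a conjecture. Dorbec and Henning~\cite{DH} proved the bound for cubic graphs of girth at least $6$ without $7$- and $8$-cycles. Verstra\"ete's conjecture was then confirmed.

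\begin{theorem}[Cheng, Shen, and Zhang~\cite{CSZ}]\label{thm:CSZ}
Every cubic graph of order $n$ and girth at least $6$ has domination number at most $n/3$.
\end{theorem}

We use Theorem~\ref{thm:CSZ} only for cubic graphs without $4$-cycles. Everything else is proved here.

\paragraph{Our approach.}
As in~\cite{Buj,BK}, we choose dominating vertices a few at a time and control a weight of the remaining graph. The vertex weights below are those of Dorbec and Henning~\cite{DH}, whose marked vertices are our blue vertices. The idea of proving a bound that is two units stronger for components with a blue vertex is due to Cheng, Shen, and Zhang~\cite{CSZ}. Our reductions for leaves and for paths of vertices of degree two are similar to the ones in these two papers.

There are two new ingredients. A $4$-cycle with few edges leaving it is handled as a single vertex of larger weight. Further, we do not list the graphs that miss the weighted bound. We allow them a deficit of at most two and show that each of them saves a whole dominating vertex once it is dominated from outside (Claim~B).

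\paragraph{Residual graph.}
A \emph{residual graph} is a subcubic bipartite graph $G$ without a subgraph $K_{2,3}$, in which every vertex is white or blue, and every blue vertex has degree at most $2$. Blue vertices count as already dominated. Accordingly, $\gamma(G)$ is the least size of a subset of $V(G)$ that dominates all white vertices. An uncolored graph is regarded as entirely white. We use the following definitions.
\begin{itemize}
\item A blue vertex has \emph{weight} $4$. A white vertex of degree $3$, $2$, $1$, $0$ has weight $4$, $5$, $8$, $12$, respectively. The total weight of a vertex set $X$ is $w(X)$.
\item A \emph{quad} is a $4$-cycle with four white vertices. Its \emph{degree} is the number of edges leaving it, and $q_i(G)$ is the number of quads of degree $i$.
\item We put $f(G)=w(V(G))+q_1(G)+4q_0(G)$ and $s(G)=f(G)-12\gamma(G)$.
\item A connected residual graph is \emph{plain} if it has no blue vertex, no vertex of degree at most $1$, and no quad of degree at most $1$. It is \emph{deficient} if $s(G)<0$.
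\end{itemize}

A \emph{reduction} consists of sets $S\subseteq R\subseteq V(G)$ such that $R\ne\emptyset$ and $S$ dominates the white vertices of $R$. Its result is the residual graph $H$ obtained by deleting $R$ and coloring the remaining neighbors of $S$ blue. An edge from $R$ to a white vertex of $H$ is a \emph{hit} on that vertex. The \emph{gain} of the reduction is $w(R)-12|S|$. Its \emph{cost} is the sum of
\begin{itemize}
\item the increases in the weights of the white vertices of $H$;
\item $1$ or $4$ for each quad of $H$ whose degree has dropped to $1$ or $0$, respectively;
\item $-s(C)$ for each deficient component $C$ of $H$.
\end{itemize}

\begin{obs}\label{obs:1}
The following hold in every residual graph $G$.
\begin{itemize}
\item[$(i)$] A vertex outside a $4$-cycle has at most one neighbor on it. Hence two distinct $4$-cycles that meet share exactly two vertices, which are adjacent, and an edge $uv$ leaves at most one $4$-cycle through $v$.
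\item[$(ii)$] Any two vertices of a $4$-cycle dominate it. One vertex dominates all of it except the opposite vertex.
\item[$(iii)$] For every reduction, $s(G)$ is at least the gain minus the cost.
\end{itemize}
\end{obs}

Part $(iii)$ follows from $\gamma(G)\le |S|+\gamma(H)$ and the additivity of $s$ over components.

\paragraph{Structure of the paper.}
Section~\ref{sec:sub} contains the weighted bound for subcubic graphs. In Section~\ref{sec:cubic} we deduce the bound $n/3$ for twin-free cubic bipartite graphs. The last section discusses what changes when twins are present.

\section{Subcubic graphs}\label{sec:sub}

\begin{theorem}\label{thm:sub}
Let $G$ be a connected residual graph that is not cubic. Then $s(G)\ge -2$ if $G$ is plain, and $s(G)\ge 0$ otherwise.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample with $|V(G)|+|E(G)|$ minimum. The theorem applies to all components of the result $H$ of a reduction. Hence a deficient component of $H$ is plain and costs at most $2$. A reduction without hits has cost $0$, because every component of $H$ then contains a blue vertex.

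Call a reduction \emph{good} if its cost is at most its gain, or if $G$ is plain and its cost is at most its gain plus $2$. By Observation~\ref{obs:1}~$(iii)$, there is no good reduction.

\paragraph{Claim A.} All vertices and all quads of $G$ have degree at least $2$, and no two blue vertices are adjacent.

\Proof A single vertex and a single quad satisfy $s\ge0$. If $u$ is a white leaf with neighbor $v$, then $S=\{v\}$, $R=\{u,v\}$ has nonnegative gain and no hits. Suppose that only one edge $uv$ leaves a quad $Q$, where $u\in Q$. Let $S$ consist of $v$ and the vertex of $Q$ opposite to $u$, and let $R=Q\cup\{v\}$. There are no hits, and $f$ drops by at least $19+1+4=12|S|$. So $s(G)\ge 0$ in both cases. Deleting an edge between two blue vertices changes neither $f$ nor $\gamma$ and leaves a blue vertex in every component, so there is no such edge.

It follows that a reduction with a single hit costs at most $3$. Indeed, if the vertex that is hit has degree $2$, then its weight grows by $3$ and its component is not plain. If it has degree $3$, then its weight grows by $1$, and we pay in addition either $1$ for a quad or at most $2$ for a plain component. In particular, a blue leaf $u$ would give the good reduction $S=\emptyset$, $R=\{u\}$. \smallqed

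\medskip
By Claim A, $G$ is plain if and only if it has no blue vertex.

\paragraph{Claim B.} Let $C$ be a plain proper induced subgraph of $G$ with $s(C)\le 0$, and let $k$ edges leave $C$. If $R$ is disjoint from $C$ and some vertex of $S$ has a neighbor in $C$, then we may add $C$ to $R$, and suitable vertices of $C$ to $S$, so that the gain grows by at least $10-k$.

\Proof Let $t\in C$ have a neighbor in $S$. It has degree $2$ in $C$. Let $C'$ arise from $C$ by coloring $t$ blue. By the minimality of $G$,
$$12\gamma(C')\le f(C')=f(C)-1<12\gamma(C).$$
Hence $12\gamma(C')\le 12\gamma(C)-12\le f(C)-10$, where we used $s(C)\ge-2$. In $G$, the vertices of $C$ have total weight $f(C)-k$. \smallqed

\paragraph{Claim C.} Each side of every bridge of $G$ contains a blue vertex.

\Proof Otherwise, choose a smallest side $B$ without a blue vertex. Let $bp$ be its bridge, with $b\in B$. Then $B$ has no bridge, so it is plain by Claim A. Its weight in $G$ is $f(B)-1$.

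If $s(B)\le0$, then $S=\{p\}$, $R=\{p\}$ extends by Claim B to a reduction with gain at least $9+4-12$ and no hits. If $s(B)\ge4$, let $R=B$ and let $S$ be a minimum dominating set of $B$. The gain is at least $3$, and there is at most one hit. Finally, let $1\le s(B)\le3$, and let $B^+$ be $B$ with a white leaf attached to $b$. This graph is smaller than $G$, so
$$12\gamma(B^+)\le f(B)+7\le12\gamma(B)+10.$$
Hence some minimum dominating set $S$ of $B$ contains $b$. With $R=B$, we get a nonnegative gain and no hits. \smallqed

\paragraph{Nodes.}
If two quads of degree $2$ meet, then $G$ is the $2\times3$ grid, for which $f=28$ and $\gamma=2$. So these quads are pairwise disjoint. We partition $V(G)$ into \emph{nodes} of four kinds:
\begin{itemize}
\item the quads of degree $2$, called \emph{thick beads};
\item the white vertices of degree $2$ outside the thick beads, called \emph{thin beads};
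\item the vertices of degree $3$ outside the thick beads, called \emph{roots};
\item the blue vertices.
\end{itemize}
The two vertices of degree $3$ in a thick bead are its \emph{attachments}. Adjacency of nodes is inherited from $G$. A quad formed by three roots and a thin bead is a \emph{kite}. The two roots next to this bead are the \emph{wings} of the kite, and the third one is its \emph{tip}.

From now on, $S$ and $R$ are sets of nodes, and a thick bead has weight $6=18-12$. This is justified by Observation~\ref{obs:1}~$(ii)$. For a thick bead in $S$, we select both attachments. For a thick bead in $R\setminus S$, we select the vertex opposite to an attachment that is dominated from outside. Thus roots and blue vertices weigh $4$, and beads weigh $5$ or $6$.

When we list the hits of a reduction, some of the listed edges may in fact end in $R$ or at a blue vertex of $H$. Our upper bounds on the cost remain valid in that case.

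\paragraph{Claim D.} The cost of a reduction is made up of the following contributions.
\begin{itemize}
\item[$(a)$] A root with one, two, or three hits costs $1$, $4$, or $8$. A bead with one or two hits costs at most $3$ or $7$.
\item[$(b)$] A kite with two or three hits costs an extra $1$ or $4$. A quad of four roots with three or four hits costs an extra $1$ or $4$. Only quads of $H$ count here, and each hit belongs to at most one of them.
\item[$(c)$] A deficient component costs an extra of at most $2$. It receives at least two hits, all on different roots and not all coming from one root. It contains no quad that contributes in $(b)$.
\end{itemize}

\Proof Part $(a)$ follows from the weights; a thick bead with one or two hits costs at most $2$ or $6$. Consider a quad of $H$ that is not a thick bead of $G$. If it meets a thick bead, then it keeps two edges to the other vertices of that bead and costs nothing. Otherwise it is a kite or consists of four roots. With Observation~\ref{obs:1}~$(i)$, this gives $(b)$.

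A deficient component is plain, so all edges leaving it are hits, and they end on different roots. By Claim C, there are at least two of them. Suppose that they all come from one root. This root is dominated by its third neighbor, and the edge to that neighbor is a bridge which contradicts Claim C. \smallqed

\medskip
We record some consequences of Claim D.
\begin{itemize}
\item[(D1)] One hit costs at most $3$, and it costs $1$ if it is on a root. In general, $k$ hits cost at most $7k/2$.
\item[(D2)] Two hits cost at most $4$ if one of them is on a root, and at most $6$ if they are on different beads. Two hits that come from the same root and end on roots cost $2$.
\item[(D3)] Three hits on roots cost at most $5$, unless they are all on one kite (cost $7$) or on one root (cost $8$). Four hits on roots cost at most $8$, unless three of them are on one root (cost $9$).
\end{itemize}

\paragraph{Claim E.} $G$ has a root.

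\Proof Otherwise, the nodes form a cycle of some length $N\ge2$. Let $T$ be their total weight, and let $R$ consist of all nodes. We can dominate them with $\lceil N/3\rceil$ nodes. If $N=2$, then both nodes are thick beads by Observation~\ref{obs:1}~$(i)$, and $T=12$. Let $N\ge3$.

Suppose that there is a blue vertex. Then $T\ge9N/2$ by Claim A. If $N\equiv1\pmod3$, then $(N-1)/3$ nodes suffice, since one blue vertex may be left out. In the other cases, $T\ge12\lceil N/3\rceil$. This is clear unless $N=5$. For $N=5$, some bead is thick because $G$ is bipartite, and so $T\ge24$.

If $G$ is plain, then $T\ge5N$. This gives $T\ge12\lceil N/3\rceil-2$, unless $N=4$ and at most one bead is thick. In the remaining case, $G$ is not a quad by Claim A. Hence $G$ is a $4$-cycle with two opposite vertices joined by a further path of length $4$. This graph has $f=33$ and $\gamma=2$. \smallqed

\medskip
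A \emph{chain} is a maximal path of nodes that are not roots. The roots adjacent to its two extremities are its \emph{ends}; they may coincide. A root is \emph{free} if it has no bead neighbor. A root with exactly one bead neighbor $g$ is \emph{short} if the other neighbor of $g$ is a root, and \emph{long} if that neighbor is a bead.

\paragraph{Claim F.} Every blue vertex $m$ lies in a chain $p,m,q$, where $p$ and $q$ are beads. The ends $x$ and $y$ of this chain are distinct, and all their neighbors outside the chain are roots.

\Proof The reduction $S=\emptyset$, $R=\{m\}$ has gain $4$. By (D2), both neighbors $p$ and $q$ of $m$ are beads. Let $q',q''$ be the nodes that follow $m,q$, and let $p'$ be the node that follows $m,p$. If $q'$ is blue, take $S=\{m\}$, $R=\{p,m,q,q'\}$. If $q'$ is a bead and $q''$ is not a root, take $S=\{q'\}$, $R=\{m,q,q',q''\}$. In either case, the gain is at least $6$, and the two hits are not on the same bead. So the reduction is good by (D2). Thus the chain has one or two beads on each side of $m$, and no further nodes.

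If the chain is $p',p,m,q,q'$, then deleting it with $S=\{p',q'\}$ gives a nonnegative gain and no hits.

Suppose that the chain is $X=\{p,m,q,q'\}$, with end $x$ next to $p$ and end $y$ next to $q'$. If $x=y$, then one of the beads is thick, as $G$ is bipartite. Hence $S=\{x,m\}$, $R=X\cup\{x\}$ has nonnegative gain and no hits. Let $x\ne y$. If $y$ has a bead neighbor $g\ne q'$, take $S=\{y,m\}$, $R=X\cup\{y,g\}$. The gain is at least $4$, and one of the two hits is on the root $x$. Otherwise, take $S=\{x,q'\}$, $R=X\cup\{x,y\}$. The gain is at least $3$, and the hits go from $y$ to roots. Both reductions are good by (D2).

So the chain is $p,m,q$. If $x$ has a bead neighbor $g\ne p$, then $S=\{x\}$, $R=\{x,g,p,m\}$ has gain at least $6$. It has no hits if $g=q$, and two hits on different nodes otherwise. Hence it is good. The same applies to $y$. \smallqed

\paragraph{Claim G.} $G$ has no blue vertex.

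\Proof Let $x,p,m,q,y$ be as in Claim F, and let $P$ be the set of these five nodes.

Suppose that there is a second blue vertex. Then $S=\{m\}$, $R=\{p,m,q\}$ has gain at least $2$ and hits on $x$ and $y$. Neither of them is a wing, so they are not on a common kite. A component receiving both hits is the whole of $H$ and contains a blue vertex. Thus the cost is $2$, a contradiction. Hence $m$ is the only blue vertex, and $G$ has no bridge by Claim C.

We will use the following fact.
\begin{itemize}
\item[$(*)$] No reduction with $P\setminus\{y\}\subseteq R$ has a deficient component $C$ whose hits are one hit from $q$ and one or two hits from a single further node $a$.
\end{itemize}
Indeed, by Claim B, $S=\{a,m\}$, $R=\{a,p,m,q\}\cup C$ would have gain at least $4+14+7-24=1$, and its only possible hit is on $x$.

Call a root outside $P$ \emph{outer} if it is adjacent to $x$ or $y$. An outer root $v$ is not free, for otherwise $S=\{x,y\}$, $R=P\cup\{v\}$ has gain at least $2$ and is good by (D2). Suppose that an outer root $v$ is long, and let $g,g'$ be the first two beads of its chain. The reduction
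\begin{equation}\label{eq:long}
S=\{x,y,g'\},\qquad R=P\cup\{v,g,g'\}
\end{equation}
has nonnegative gain. Its only possible hit goes from $v$ to a root and costs $1$. Therefore $p$, $q$, $g$, and $g'$ are all thin in this case.

\step{1: $x$ and $y$ are not adjacent.}
Otherwise $p$ or $q$ is thick, as $G$ is bipartite. So the two outer roots $v$ and $v'$ are not long. Let $S=\{v,v',m\}$, and let $R$ consist of $P$, $v$, $v'$, and the $j\ge1$ beads adjacent to $v$ or $v'$. The gain is at least $5j-5$. Each of the $j$ beads yields at most one hit, and a bead adjacent to both $v$ and $v'$ yields none. If $j=1$, there are no hits. If $j=2$, then there is at most one hit, or else $v$ and $v'$ are short and both hits are on roots. If $j\ge3$, the cost is at most $\lfloor7j/2\rfloor\le5j-5$. The reduction is good in every case.

\step{2: $x$ and $y$ have no common neighbor.}
A common neighbor $v$ would have a bead neighbor $g$. Then $S=\{v,m\}$, $R=P\cup\{v,g\}$ has gain at least $7$. There are three hits, and the two that come from $x$ and $y$ are on roots. The cost is at most $7$, unless all three hits are on one root. In that case the cost is $8$, and $g$ is thick because $G$ has no $K_{2,3}$. So the reduction is good.

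Hence there are four outer roots. Let $v_1,v_2$ be adjacent to $x$, and let $v_3,v_4$ be adjacent to $y$. A kite through $y$ has tip $y$ and wings $v_3,v_4$, and the analogous statement holds for $x$.

\step{3: each $v_i$ has exactly one bead neighbor.}
Suppose that $v_1$ has two bead neighbors $g,g'$, and let $z,z'$ be their other neighbors. Take $S=\{v_1,m\}$, $R=\{v_1,g,g',x,p,m,q\}$. The gain is at least $8$, and the hits are on $v_2,y,z,z'$. Note that $v_2$ and $y$ are not on a common kite, and that $y\notin\{z,z'\}$.

If $z$ and $z'$ are roots, then by (D3) the cost is at most $8$, unless $z=z'=v_2$. In that case the cost is $9$, and $g$ or $g'$ is thick, since otherwise $v_1$ would lie in a quad of degree $2$. If exactly one of $z,z'$ is a bead, the cost is at most $3+5$. If both are beads, they are distinct because $G$ has no bridge. The cost is then at most $6+2$, since $(*)$ excludes a deficient component. So the reduction is good.

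\step{4: neither $x$ nor $y$ is on a kite.}
Suppose that $Q=\{x,v_1,g,v_2\}$ is a kite. For $i=1,2$, let $a_i$ be the neighbor of $v_i$ outside $Q$. These are distinct roots, and they differ from $y$ by Step 2. The reduction
$$S=\{v_1,m,a_2\},\qquad R=Q\cup\{p,m,q,a_2\}$$
has gain at least $-1$, and its only possible hit is on $y$. If $a_2$ has a bead neighbor, adding this bead to $R$ gives a good reduction by (D2). By symmetry, $a_1$ and $a_2$ are both free. In particular, they are not adjacent to $y$. If $y$ lies on a kite and exactly one of $a_1,a_2$ has a neighbor on it, we choose the notation so that it is $a_2$.

Now add $a_1$ to $R$. The gain is at least $3$, and the hits are on $y$ and on two further roots adjacent to $a_1$. No quad receives both hits from $a_1$. If a kite through $y$ has a vertex adjacent to $a_1$, then one of its vertices has become blue. A deficient component is excluded by Claim D$(c)$ and $(*)$. Hence the cost is at most $3$, a contradiction.

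\step{5: no $v_i$ is short.}
Suppose that a bead $g$ joins $v_1$ to a root $z$. Take $S=\{v_1,m\}$, $R=\{v_1,g,x,p,m,q\}$. The gain is at least $3$, and the hits are on $z$, $v_2$, and $y$, where $z\ne y$.

If $z=v_2$, then $g$ is thick by Step 4, and its attachments are opposite because $G$ is bipartite. The vertex selected in $g$ then dominates $v_2$, so only the hit on $y$ remains and the reduction is good. Let $z\ne v_2$.

There is no deficient component $C$. If $C$ received all three hits, the third edge at $v_1$ would be a bridge. By $(*)$, it remains to consider the case in which the hits of $C$ are those on $z$ and $v_2$. Then $S=\{g\}$, $R=C\cup\{g\}$ has gain at least $1$ by Claim B, and its only hit is on $x$.

A quad of $H$ through $v_2$ meets the bead next to $v_2$, and $y$ is on no kite. Hence the cost is $3$, unless $z$ lies on a kite with wing $v_2$, which adds $1$. So there is such a kite, and $g$ is thin. Then $z$ and $v_2$ are in the same class, so $z$ is the other wing. In particular, $v_2$ is short. The same argument applied to $v_2$ shows that $v_1$ and $z$ are the wings of a kite too. Both kites have the third neighbor of $z$ as their tip, and therefore the edge from $x$ to $p$ is a bridge. This is a contradiction.

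\step{6: the remaining case.}
All four $v_i$ are long. Let $g_i,g_i'$ be the first two beads of the chain at $v_i$, and let $h_i$ be the third neighbor of $v_i$. Recall that these beads, as well as $p$ and $q$, are thin. If the chain had a third bead, adding it to $R$ in~\eqref{eq:long} would give a good reduction by (D2). So the two ends of each of these chains are in different classes. Since all $v_i$ are in the same class, the four chains are distinct.

There is an index $j\ne1$ such that $h_j\ne h_1$ and the edges $v_1h_1$, $v_jh_j$ do not leave a common kite. Indeed, no $v_i$ lies on a kite. If $v_1h_1$ leaves a kite, then only two further edges leave that kite. If not, we use that $h_1$ has only two neighbors besides $v_1$. Take
$$S=\{x,y,g_1',g_j'\},\qquad R=P\cup\{v_1,g_1,g_1',v_j,g_j,g_j'\}.$$
The gain is $2$, and the hits are on $h_1$ and $h_j$. As this reduction is not good, both hits belong to a deficient component $C$. But then $S=\{v_1\}$, $R=C\cup\{v_1,g_1\}$ has gain at least $5$ by Claim B. Its hits are on $g_1'$ and on the root $v_j$, so it is good. This proves Claim G. \smallqed

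\medskip
We now know that $G$ is plain and has no bridge. In particular, the two ends of each chain are distinct. A reduction is good as soon as its cost exceeds its gain by at most $2$.

\paragraph{Claim H.} No reduction has a deficient component with exactly two hits coming from two different nodes, or with exactly three hits coming from two roots.

\Proof Let $C$ be such a component, and let $a,b$ be the two nodes. Choose the notation so that only one hit comes from $b$, and so that $a$ is a bead if one of them is. Take $S=\{a\}$, $R=C\cup\{a\}$, using Claim B. The only possible hit is on $b$. If $a$ is a bead, the gain is at least $1$ and the cost is at most $3$. Otherwise, the gain is at least $-1$ and the cost is at most $1$. \smallqed

\paragraph{Claim I.} The attachments of every thick bead are adjacent. Every chain is a single bead or a pair of thin beads. Every root is free, short, or long.

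\Proof Suppose that a thick bead $g$ has opposite attachments, and let $a$ be a neighbor of $g$. Take $S=\{a\}$, $R=\{a,g\}$. The vertex selected in $g$ dominates the other neighbor of $g$. So there are no hits, and the gain is at least $-2$.

If a chain has at least three beads, delete the first three and put the second one into $S$. The gain is at least $3$, and one of the two hits is on a root. If a chain consists of two beads and one of them is thick, delete both and put one into $S$. The gain is at least $-1$, and there is a single hit, on a root. Both reductions are good.

Let a root $x$ be the end of at least two chains. If one of them is a single bead $g$, let $g'$ be another bead neighbor of $x$. Then $S=\{x\}$, $R=\{x,g,g'\}$ has gain at least $2$ and is good by (D2). So all chains at $x$ are pairs. If there are three, take $S=\{x\}$ and let $R$ consist of $x$ and its neighbors. The gain is $7$ and the cost is at most $9$.

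Finally, let $x$ have exactly two chains $r,r'$ and $t,t'$, where $r$ and $t$ are adjacent to $x$. Let $v$ be the third neighbor of $x$, and let $y$ be the root that follows $r'$. Take $S=\{r,t'\}$, $R=\{x,r,r',t,t'\}$. The gain is $0$, and the hits are on $v$ and $y$. We have $v\ne y$, since otherwise $x$ would lie in a quad of degree $2$. The roots $v$ and $y$ are in the same class, so on a common kite they would be the wings. But $y$ is not a wing, because we have already seen that an end of a single bead has no other chain. By Claim H, the cost is at most $2$, and the reduction is good. \smallqed

\medskip
By Claim I, the ends of a chain are in the same class if and only if the chain is a single thin bead. The ends of a pair are not adjacent, as they are roots.

\paragraph{Claim J.} If a short root $v$ has a free neighbor $a$, then $v$ and $a$ lie on a common kite.

\Proof Suppose not, and let the bead $u$ join $v$ to the root $z$. Take $S=\{v\}$, $R=\{v,u,a\}$. The hits are on $z$ and on two roots $y_1,y_2$ adjacent to $a$. If $u$ is thin, then $z\ne y_i$ by our assumption. If $u$ is thick, then $z$ and $y_i$ are in different classes. So the three roots are distinct.

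A deficient component with two hits is excluded by Claims D and H. With three hits, the third edge at $v$ would be a bridge. No quad of $H$ contains both $y_1$ and $y_2$. Hence the cost is at most $3$, or at most $4$ if $z$ and some $y_i$ lie on a kite of $H$. In the latter case $u$ is thick, since otherwise $z$ would be a wing of that kite and have two bead neighbors. The gain is $1$ if $u$ is thin and $2$ if it is thick. So the reduction is good. \smallqed

\paragraph{Claim K.} There is no kite, and no long root is adjacent to a short root.

\Proof Consider a kite $Q$ with wings $v$ and $v'$. The neighbor $a$ of $v$ outside $Q$ is a root. It lies on no kite with $v$ by Observation~\ref{obs:1}~$(i)$, so it has a bead neighbor $g$ by Claim J. The reduction $S=\{a,v'\}$, $R=Q\cup\{a,g\}$ has gain at least $2$. Its hits come from $g$ and from the tip of $Q$. By (D2), both must be on beads. Hence $a$ is long, and the tip of every kite has a bead neighbor.

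Therefore, if the claim fails, there are a long root $x$ and a short neighbor $v$ of $x$ that are not on a common kite. Let $r,r'$ be the chain from $x$ to its other end $y$, and let the bead $u$ join $v$ to the root $z$. Let $v_2$ be the third neighbor of $x$, and let $v_3,v_4$ be the roots adjacent to $y$. Take
$$S=\{v,r'\},\qquad R=\{v,u,x,r,r',y\}.$$
The gain is $3$ if $u$ is thin and $4$ if it is thick. The hits are on $z,v_2,v_3,v_4$.

There is no deficient component $C$. Two hits are excluded by Claims D and H, and with four hits the third edge at $v$ would be a bridge. If $C$ has three hits, then one of them comes from $y$. By Claim B, $S=\{x,y\}$, $R=C\cup\{x,r,r',y\}$ then has gain at least $7+18-24=1$ and at most one hit, so it is good.

The roots $v_2$ and $v_3$ are in different classes, and no quad of $H$ contains both $v_3$ and $v_4$. None of $v_2,v_3,v_4$ is the tip of a kite of $H$, since its neighbor outside the kite would be a root. Consequently, a kite of $H$ receives at most one of the hits from $x$ and $y$, and a quad of four roots receives at most two of them. So every quad that contributes in Claim D$(b)$ contains $z$, and the total contribution is at most $1$. If the four roots are distinct, the cost is thus at most $5$.

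Otherwise, $z$ is hit twice and lies on no quad of $H$, so the cost is at most $6$. In this case $u$ is thick. Indeed, a thin $u$ would put $z$ in the class of $v_2$, and $z=v_2$ would place $x$ and $v$ on a common kite. So the reduction is good. \smallqed

\paragraph{Claim L.} There is no long root.

\Proof Let $r,r'$ be a chain with ends $x$ and $y$, where $r$ is adjacent to $x$.

Suppose that $x$ has a long neighbor $x_1$. Let $t,t'$ be the chain from $x_1$ to its other end $y_1$, and let $v$ and $h$ be the third neighbors of $x$ and $x_1$, respectively. Take $S=\{r,t\}$, $R=\{x,r,r',x_1,t,t'\}$. The gain is $4$. The hits are on $y,v$, which lie in one class, and on $y_1,h$, which lie in the other. These four roots are distinct. By Claim H, there is at most one deficient component. Hence the cost is at most $6$, unless the four roots form a quad. In that case $G$ has ten vertices, $f(G)=44$, and $\{v,r',t\}$ is a dominating set. Both outcomes are contradictions.

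By Claim K and symmetry, the roots $v_1,v_2$ adjacent to $x$ and the roots $v_3,v_4$ adjacent to $y$ are all free. Take $S=\{x,y\}$, $R=\{x,r,r',y,v_1,v_3\}$. The gain is $2$. There are at most four hits. They are on different roots, because $v_1$ and $v_3$ are in different classes, and no quad receives three of them. As the reduction is not good, there is a deficient component $C$. By Claims D and H, it receives two hits from $v_1$ and two from $v_3$.

Now use $v_4$ instead of $v_3$. In the new reduction, $C$ lies in one component with the blue vertex $v_3$. So a deficient component could be hit only from $v_4$, which Claim D forbids. The cost is at most $4$, and the reduction is good. \smallqed

\medskip
Since $G$ is not cubic, it has a bead, and hence a short root. By Claims J, K, and L, every root adjacent to a short root is short. As $G$ is connected, all roots are short. Thus the nodes are partitioned into triples, each formed by a bead and its two neighbors. Each triple weighs at least $13$ and is dominated by its bead. This gives $s(G)\ge0$, and the contradiction completes the proof of Theorem~\ref{thm:sub}.
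\end{proof}

For a plain graph with $n$ vertices and $m$ edges, we have $f=7n-2m$. So the theorem has the following consequence.

\begin{corollary}\label{cor:sub}
Let $G$ be a connected, non-cubic, subcubic bipartite graph with $n$ vertices, $m$ edges, and no subgraph $K_{2,3}$. If $G$ has minimum degree at least $2$, and at least two edges leave each of its $4$-cycles, then $12\gamma(G)\le 7n-2m+2$.
\end{corollary}

Equality holds for the cycle $v_0v_1\dots v_9v_0$ with the chords $v_0v_3$ and $v_5v_8$, which has $n=10$, $m=12$, and $\gamma=4$.

\section{Cubic graphs}\label{sec:cubic}

\begin{theorem}\label{thm:cubic}
If $G$ is a twin-free cubic bipartite graph on $n$ vertices, then $\gamma(G)\le n/3$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected and, by Theorem~\ref{thm:CSZ}, that it has a $4$-cycle. Regard $G$ as a white residual graph. Since $s(G)=4n-12\gamma(G)$ is divisible by $4$, it suffices to find a reduction whose cost exceeds its gain by at most $3$. Suppose that there is none.

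Counting the edges inside a vertex set $X$ from both classes gives the following fact. Among the edges leaving $X$, the numbers of those that start in one class and in the other are congruent modulo $3$. In particular, $G$ has no bridge. All nodes of $G$ are roots, and Theorem~\ref{thm:sub} applies to all components of the result of a reduction. Therefore the proofs of Claims B, D, and H remain valid for $G$.

\paragraph{Claim M.} No two $4$-cycles of $G$ share an edge.

\Proof Two such cycles would form a $2\times3$ grid. Let $R$ be its vertex set, and let $S$ consist of two diagonally opposite corners. The gain is $0$. The hits come from the other two corners, which are in different classes. By Claim H, the cost is at most $2$, a contradiction. \smallqed

\medskip
Let $Q=c_1c_2c_3c_4$ be a $4$-cycle, and let $u_i$ be the neighbor of $c_i$ outside $Q$. The $u_i$ are distinct, and Claim M shows that $u_i$ and $u_{i+1}$ are not adjacent (indices modulo $4$). Let $a$ and $b$ be the neighbors of $u_1$ other than $c_1$, and let $A$ be the class of $c_1$. Take
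$$S=\{u_1,c_3\},\qquad R=Q\cup\{u_1,u_3,a\}.$$
The gain is $4$, so the cost is at least $8$. There are at most four hits in $A$, namely on $u_2$, $u_4$, and two neighbors of $u_3$. There are at most two hits in the other class, both coming from $a$. All hits are on different vertices. Hence the extra contributions in Claim D$(b)$ and $(c)$ add up to at least $2$.

Let $C$ be a deficient component with $k$ hits. Then $f(C)=4|C|+k$, so $s(C)\equiv k\pmod4$. As $s(C)\in\{-1,-2\}$, we get $k\in\{2,3,6\}$. The case $k=2$ is excluded by Claims D and H, and $k=6$ would make $u_1b$ a bridge. Thus $k=3$, and $C$ contributes only $1$. By the congruence above, its three hits are in the same class, which must be $A$.

A quad of $H$ receives at most one hit from $a$. So a quad that contributes has exactly two hits in $A$ and one hit from $a$, and it contributes $1$. Since there are only four hits in $A$, the extra contributions can reach $2$ only if there are two such quads $Q_1$ and $Q_2$.

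The same argument applies with $b$ in place of $a$. By Observation~\ref{obs:1}~$(i)$, it yields the same two quads. Thus both $a$ and $b$ have a neighbor on each $Q_i$, and
$$V(G)=Q\cup Q_1\cup Q_2\cup\{u_1,u_3,a,b\}.$$
These $16$ vertices are dominated by $u_1$, $c_3$, $a$, and, in each $Q_i$, the vertex opposite to the neighbor of $a$. So $\gamma(G)\le5<n/3$ in this case as well.
\end{proof}

The bound is attained by the hexagonal prism $C_6\,\square\,K_2$ and by disjoint unions of its copies. Indeed, three vertices dominating the prism would dominate each vertex exactly once. If $i$ of them were in one class, this would require $i+3(3-i)=6$, which is impossible.

\begin{corollary}\label{cor:planar}
Let $G$ be a cubic bipartite graph on $n$ vertices. If $G$ is planar, or more generally has no $K_{3,3}$ minor, or if $G$ is cyclically $4$-edge-connected, then $\gamma(G)\le n/3$.
\end{corollary}

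\begin{proof}
We may assume that $G$ is connected and, since $\gamma(K_{3,3})=2$, that $G\ne K_{3,3}$. Suppose that $G$ has a subgraph $K=K_{2,3}$. The three edges leaving $K$ end in one class. By the congruence used above, they all end in the same component of $G-K$. Contracting this component gives $K_{3,3}$. Moreover, the component has $k\ge3$ vertices and $(3k-3)/2\ge k$ edges, so it contains a cycle. Hence the three edges separate two cycles. Each of the hypotheses therefore implies that $G$ is twin-free, and Theorem~\ref{thm:cubic} applies.
\end{proof}

Every cubic bipartite planar graph has a $4$-cycle, so the planar case does not depend on Theorem~\ref{thm:CSZ}.

\section{Concluding remarks}
Theorem~\ref{thm:sub} is false if subgraphs $K_{2,3}$ are allowed. Take two copies of $K_{2,3}$ and join them by two disjoint edges between vertices of degree two. A dominating set can use just one vertex of a copy only if it contains both neighbors of that copy in the other one, and then it needs a third vertex there. So this graph has $\gamma=4$ and $f=42$, which gives $s=-6$. A treatment of twins along our lines would thus need additional terms in $f$.

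Twins also produce arbitrarily large connected graphs with $\gamma=n/3$. Delete an edge from $K_{3,3}$ and join copies of the resulting graph in a ring, so that a cubic bipartite graph arises. Each copy needs two dominating vertices of its own, and two suffice. In view of these examples and Theorem~\ref{thm:cubic}, the following case of Kostochka's conjecture remains to be decided.

\begin{conj}
Every connected cubic bipartite graph on $n$ vertices that contains $K_{2,3}$ has domination number at most $n/3$.
\end{conj}

\end{document}
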